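\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal separation threshold for near maxima of the
two-dimensional discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Zeitouni showed that, for some small $c>0$, the discrete Gaussian free
field in a planar box of side $N$ is unlikely to come within $c\log\log r$ of
its expected maximum at two vertices whose distance lies in $[r,N/r]$. We prove
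that the threshold is $(8\pi)^{-1/2}\log\log r+O(1)$, find the probability of
such a pair above the threshold up to a multiplicative constant, and extend both
results to an arbitrary set of distance scales. We also show that the limiting
gap between the two largest values has tail asymptotic to a multiple of
$\lambda^{-4}\e^{-\lambda^2/2}$.
\end{abstract}

\section{Introduction}

Let $\{\eta^N_v:v\in V_N\}$ be the discrete Gaussian free field (GFF) on
$V_N=[0,N]^2\cap\Z^2$ with zero boundary values. We normalize it so that, given
all other values, the value at an interior vertex is Gaussian with variance $1$
and is centered at the average of its four neighbors. Write
$M_N=\max_v\eta^N_v$, $m_N=\E M_N$ and $\alpha=\sqrt{2\pi}$. Ding and Zeitouni
\cite[Theorem 1.1]{DZ} proved that, for a small unspecified $c>0$,
\begin{equation}\label{eq-DZ}
\lim_{r\to\infty}\limsup_{N\to\infty}\P\big(\exists u,v\in V_N:\
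r\le|u-v|\le N/r,\ \ \eta^N_u\wedge\eta^N_v\ge m_N-c\log\log r\big)=0\,.
\end{equation}
Our first result gives the optimal form of this statement. Define
\[
\eta^\wedge_{N,r}=\max_{r\le|u-v|\le N/r}\eta^N_u\wedge\eta^N_v\,,\qquad
\eta^\diamond_{N,r}=\max_{r\le|u-v|\le N/r}(\eta^N_u+\eta^N_v)\,,\qquad
m_{N,r}=m_N-\frac{\log\log r}{2\alpha}\,.
\]

\begin{theorem}\label{thm-location}
There are absolute constants $c,C,r_0>0$ with the following property. Let
$r_0\le r\le N^{1/3}$, and let $H$ be either $\eta^\wedge_{N,r}$ or
$\frac12\eta^\diamond_{N,r}$. Then
\begin{align*}
\P(H\ge m_{N,r}+y)&\le C(1+y)\e^{-\alpha y}&&\text{for all }y\ge0\,,\\
\P(H\ge m_{N,r}+y)&\ge c(1+y)\e^{-\alpha y}&&\text{for }0\le y\le\sqrt{\log r}\,,\\
\P(H\le m_{N,r}-y)&\le C\e^{-cy}&&\text{for all }y\ge0\,.
\end{align*}
\end{theorem}

The next corollary is immediate. It shows in particular that \eqref{eq-DZ} holds
exactly when $c<1/\sqrt{8\pi}$.

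\begin{cor}\label{cor-threshold}
Let $P_{N,r}(\lambda)=\P(\eta^\wedge_{N,r}\ge m_N-\lambda)$ and let $\lambda(r)$
be any function. Then
\[
\lim_{r\to\infty}\limsup_{N\to\infty}P_{N,r}(\lambda(r))=0
\quad\text{if and only if}\quad
\lambda(r)-\frac{\log\log r}{\sqrt{8\pi}}\to-\infty\,.
\]
If this difference tends to $+\infty$, then
$\liminf_NP_{N,r}(\lambda(r))\to1$. For fixed $\lambda$, large $r$ and all
$N\ge r^3$, the probability $P_{N,r}(\lambda)$ is within absolute constant
factors of $\e^{\alpha\lambda}(\log\log r)/\sqrt{\log r}$.
\end{cor}

We obtain Theorem~\ref{thm-location} from a result on arbitrary sets of scales.
For a given $N\ge2$ we write $n=\lfloor\log_2N\rfloor$. For nonempty
$S\subseteq\{0,\dots,n-1\}$, let $\eta^\wedge_N(S)$ and $\eta^\diamond_N(S)$ be
defined as above, with the maximum now over pairs satisfying
$\lfloor\log_2|u-v|\rfloor\in S$. Set
\[
w_{n,k}=\big(1+k\wedge(n-k)\big)^{-3/2}\,,\qquad
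w_n(S)=\sum_{k\in S}w_{n,k}\,,\qquad
m_N(S)=m_N+\alpha^{-1}\log w_n(S)\,.
\]

\begin{theorem}\label{thm-scales}
There are absolute constants $c,C,k_0>0$ such that, for all $N$ and $S$ as above
and all $y\ge0$,
\begin{align}
\P\big(\tfrac12\eta^\diamond_N(S)\ge m_N(S)+y\big)&\le C(1+y)\e^{-\alpha y}\,,
\label{eq-upper}\\
\P\big(\eta^\wedge_N(S)\le m_N(S)-y\big)&\le C\e^{-cy}\,.\label{eq-left}
\end{align}
If moreover $n-\max S\ge k_0\vee y^2$, then
\begin{equation}\label{eq-lower}
\P\big(\eta^\wedge_N(S)\ge m_N(S)+y\big)\ge c(1+y)\e^{-\alpha y}\,.
\end{equation}
\end{theorem}

For example, the best pair at a distance comparable to $r$, where
$2\le r\le\sqrt N$, has height $m_N-\frac3{2\alpha}\log\log r+O(1)$.

Our last result concerns the gap $\Gamma_N$ between the two largest values of
the field. Ding and Zeitouni bounded $\P(\Gamma_N\ge\lambda)$ between
$c\e^{-C\lambda^2}$ and $C\e^{-c\lambda^2}$, and asked whether a precise
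Gaussian tail estimate holds. By work of Biskup and Louidor \cite{BL18},
$\Gamma_N$ converges in law to a random variable $\Gamma$. We answer the
question for this limit.

\begin{theorem}\label{thm-gap}
There is a constant $c_\star\in(0,\infty)$ such that, as $\lambda\to\infty$,
\[
\P(\Gamma>\lambda)=(c_\star+o(1))\,\lambda^{-4}\e^{-\lambda^2/2}\,.
\]
\end{theorem}

\noindent{\bf Related work.}
Bramson and Zeitouni \cite{BZ} proved that $M_N-m_N$ is tight, and Bramson, Ding
and Zeitouni \cite{BDZ} proved that it converges in law. Biskup and Louidor
\cite{BL16,BL18} then identified the limit of the extremal process. The
separation estimate \eqref{eq-DZ} is an input to these limit theorems. It was
extended to other domains in \cite{BL18}, and to general logarithmically
correlated Gaussian fields by Ding, Roy and Zeitouni \cite{DRZ}. More recently,
Cortines, Louidor, Ma and Svejda \cite{CLMS} showed that, at certain depths of
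order $\log\log N$ below $m_N$, high points with a high partner at an
intermediate distance are negligible in number. To our knowledge, neither the
optimal constant in \eqref{eq-DZ} nor the order of the probability was known.
The closest result is \cite[Corollary 3.6]{DZ}, which places
$2m_N-\E\eta^\diamond_{N,r}$ between two unspecified multiples of $\log\log r$.
By Theorem~\ref{thm-location}, this difference is
$\alpha^{-1}\log\log r+O(1)$.

For branching Brownian motion (BBM), the qualitative separation of extremal
particles is due to Arguin, Bovier and Kistler \cite{ABK}. The exponents in our
theorems have precedents on trees. Weights of the form $w_{n,k}$ appear in the
prediction of Derrida and Mottishaw \cite{DM} for the finite size correction to
the overlap distribution. They also appear in the study of BBM clusters by
Cortines, Hartung and Louidor \cite{CHL}, who showed in addition that the gap
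for BBM has an exponential tail. The factor $\frac12$ in $m_{N,r}$ has the same
origin as the term $\frac12\log n$ in the minimum of a branching random walk
(BRW) over all generations after $n$; see Hu and Shi \cite{HS}, A\"id\'ekon and
Shi \cite{AS}, and Mallein \cite{Mal}.

\medskip
\noindent{\bf A word on the proofs.}
A high pair at distance $2^k$ arises when the field on a box of side $2^k$ is
lifted by the coarser scales, after which the finer scales supply two peaks of
typical height. The weight $w_{n,k}$ measures the contribution of scale $k$.

For the upper bound we follow \cite{DZ} in comparing sums over pairs with a tree
model (Section~\ref{sec-comparison}). Three shifted dyadic grids let us pass
directly to a BRW. In Section~\ref{sec-BRW} we estimate each branching
generation up to a constant, adapting an argument of A\"id\'ekon
\cite[Section 3.1]{Aid}.

For the lower bound (Section~\ref{sec-GFF}) we apply the second moment method to
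all scales in $S$ at once, as was done for generations of a BRW in \cite{AS}.
Here we work with the GFF itself. Its averages over level sets of the Green
function on the metric graph form an exact Brownian motion. This is a lattice
version of circle averages \cite{DS}, and is close in spirit to the concentric
decomposition of \cite{BL18} and to the metric graph methods of \cite{Lupu,LW}.
The left tail then follows by sprinkling, as in \cite{Ding,DZ}.

For the gap we move a few coordinates and compare densities, an idea taken from
\cite[Section 4.2]{DZ}. The new point is that rescaling the four neighbors of
the maximizer gives an almost monotone quantity.

\medskip
\noindent{\bf Discussion and open problems.}
We prove tightness of $\eta^\wedge_{N,r}-m_{N,r}$, but not convergence in law.
We expect a randomly shifted Gumbel limit as $N\to\infty$ and then
$r\to\infty$. We have not tried to optimize the left tail bound, and our proof
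does not give a closed formula for $c_\star$.

\medskip
\noindent{\bf Standard facts on the Gaussian free field.}
The letters $c,C$ denote positive absolute constants that may change from line
to line, and $\asymp$ means equality up to such factors. We drop the superscript
$N$ when it is clear. Put $g=2/\pi$ and $\gamma=g\log2$, so that $\alpha^2=4/g$.
The density of the interior values is proportional to
$\exp(-\frac18\sum(x_u-x_v)^2)$, where the sum counts each edge once. By
\cite{BZ}, $M_N-m_N$ is tight and
\begin{equation}\label{eq-mN}
m_N=\alpha g\log N-\tfrac3{2\alpha}\log(1+\log_2N)+O(1)\,.
\end{equation}

The covariance $G_N$ of the field is the Green function of simple random walk
killed at the boundary. The \emph{bulk} $V_N^\circ$ is the set of vertices at
distance at least $N/8$ from the boundary. The representation of $G_N$ by the
potential kernel \cite[Theorem 4.4.4 and Proposition 4.6.2]{LL} gives
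$G_N(v,v)\le g\log N+C$ for all $v$, and
\begin{equation}\label{eq-green}
\Big|G_N(u,v)-g\log\frac N{1+|u-v|}\Big|\le C
\qquad\text{for }u\in V_N^\circ,\ v\in V_N\,.
\end{equation}

If $Q_1,Q_2,\dots\subseteq V_N$ are translates of $V_L$ with disjoint interiors,
the Markov property gives
\begin{equation}\label{eq-markov}
\eta_v=\eta^{(i)}_v+\phi_v\qquad\text{for }v\in Q_i\,.
\end{equation}
Here the $\eta^{(i)}$ are independent GFFs on the boxes $Q_i$. The centered
Gaussian field $\phi$ is independent of them, and on $Q_i$ it is the harmonic
extension of the values of $\eta$ on $\partial Q_i$. Apply this to a translate
of $V_{\lfloor N/2\rfloor}$ inside $V_N^\circ$. At the maximizer of
$\eta^{(1)}$, the field $\phi$ is nonnegative with conditional probability at
least $1/2$. Hence
\begin{equation}\label{eq-bulkmax}
\P\big(\max\nolimits_{v\in V_N^\circ}\eta_v\ge m_N-C\big)\ge\tfrac14
\qquad\text{for }N\ge8\,.
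\end{equation}

\section{Comparisons with branching random walk and Brownian motion}
\label{sec-comparison}

In this section we dominate the maximal sum over pairs by its analog for a BRW,
and we construct the Brownian motions used in the lower bound.

\subsection{A short review of BRW and ballot estimates}

Attach independent standard Gaussian variables to the edges of the rooted tree
in which each vertex has four children. Let $\vartheta_a$ be their sum along the
path from the root to $a$, and let $|a|$ be the generation of $a$. Put
$\beta=2\sqrt{\log2}$ and $\tilde m_n=\beta n-\frac3{2\beta}\log(1+n)$, and note
that $\beta=\alpha\sqrt\gamma$. By \cite[Section 3.1]{Aid} or
\cite[Lemma 3.2]{DZ},
\begin{equation}\label{eq-BRWtail}
\P\big(\max\nolimits_{|a|=n}\vartheta_a\ge\tilde m_n+z\big)\le C(1+z)\e^{-\beta z}
\qquad\text{for all }z\ge0\,.
\end{equation}
For $S\subseteq\{0,\dots,n-1\}$, let $\vartheta^\diamond_n(S)$ be the maximum of
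$\vartheta_u+\vartheta_v$ over pairs in generation $n$ whose last common
ancestor has its generation in $S$.

Under $\mathbf P_x$, let $\xi$ be a random walk with standard Gaussian steps and
let $R$ be a standard Brownian motion, both started at $x$. For $x,z\ge0$ and
integers $j\ge0$ we have (see \cite{AS} or \cite[Section 2.1]{Aid})
\begin{align}
\mathbf P_x\big(\min_{s\le j}\xi_s\ge0,\ \xi_j\in[z,z+1]\big)
&\le C(1+x)(1+z)(1+j)^{-3/2}\,,\label{eq-ballot1}\\
\mathbf P_x\big(\min_{s\le j}\xi_s\ge0,\ \min_{2j/3\le s\le j}\xi_s\ge z,\
\xi_j\in[z,z+1]\big)&\le C(1+x)(1+j)^{-3/2}\,.\label{eq-ballot2}
\end{align}
We also need two Brownian estimates. They are of a standard type, and the change
of measure in part (ii) goes back to Novikov \cite{Nov}. Set
\[
\psi(s)=(1+s)^{1/4}-1\,,\qquad f_t(s)=\psi\big(s\wedge(t-s)\big)\,.
\]

\begin{lemma}\label{lem-ballot}
Let $t\ge1$.

\noindent(i) For $x,i\ge0$,
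\[
\mathbf P_x\big(R\ge0\text{ on }[i,t-i],\ R(t)\in[1,2]\big)
\le C(1+x)(1+i)\,t^{-3/2}\,.
\]
(ii) For $1\le x\le4\sqrt t$,
\[
\mathbf P_x\big(R\ge f_t\text{ on }[0,t],\ R(t)\in[1,2]\big)\ge c\,x\,t^{-3/2}\,.
\]
\end{lemma}

\begin{proof}
(i) We have
$\mathbf P_x(R\ge0\text{ on }[i,t/3])\le C(1+x+\sqrt i)/\sqrt t$. This is
trivial if $i>t/6$, and otherwise it follows from the reflection principle after
conditioning on $R(i)$. In the same way, the event that $R(t-s)-R(t)\ge-2$ for
all $s\in[i,t/3]$ has probability at most $C(1+\sqrt i)/\sqrt t$. These two
events depend on the increments in the first and last thirds of $[0,t]$. Given
those increments, $R(2t/3)-R(t/3)$ must lie in a prescribed unit interval, which
has probability at most $C/\sqrt t$. Multiplying the three bounds proves (i).

(ii) The density of $R(t)$ is at least $c/\sqrt t$ on $[1,2]$. So it suffices to
show that a Brownian bridge $X$ from $x$ to $b\in[1,2]$ stays above $f=f_t$ with
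probability at least $cx/t$. Let $X^\circ$ be $X$ minus its mean. Since $f$ is
concave, $\varrho=-f''$ is a positive measure on $(0,t)$. The Cameron--Martin
formula and an integration by parts give
\[
\P(X\ge f)=\E\Big[\exp\Big(-\int X^\circ\,d\varrho-\frac12\int(f')^2\Big);\
X\ge0\Big]\,.
\]
Conditioned on $X\ge0$, the process $X$ is a three-dimensional Bessel bridge. It
is therefore a mixture of moduli of three-dimensional Brownian bridges whose
endpoints have norms $x$ and $b$. The triangle inequality gives
$\E[X^\circ(s)\mid X\ge0]\le\sqrt{3(s\wedge(t-s))}$. The measure $\varrho$ has
density at most $(1+s\wedge(t-s))^{-7/4}$, together with an atom of mass at most
$(1+t/2)^{-3/4}$ at $t/2$. Hence $\E[\int X^\circ d\varrho\mid X\ge0]\le C$.
Also $\int(f')^2\le C$. By Jensen's inequality,
\[
\P(X\ge f)\ge c\,\P(X\ge0)=c\,(1-\e^{-2xb/t})\ge cx/t\,.\qedhere
\]
\end{proof}

\subsection{Comparison of sums over pairs at prescribed scales}

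We use Slepian's lemma in the following form. If two finite centered Gaussian
families have the same variances, and every covariance of the first is at least
the corresponding covariance of the second, then the maximum of the first is
stochastically smaller.

\begin{prop}\label{prop-compare}
There is an absolute integer $\kappa\ge1$ with the following property. Let
$n^*=n+5+\kappa$ and $S^*=\bigcup_{k\in S}\{n-k,\dots,n-k+5\}$. Then for every
real $z$,
\[
\P\big(\eta^\diamond_N(S)\ge z\big)\le
12\,\P\big(\sqrt\gamma\,\vartheta^\diamond_{n^*}(S^*)\ge z\big)\,.
\]
\end{prop}

\begin{proof}
Put $\bar\eta_v=\eta^{4N}_{v+(N,N)}$ for $v\in V_N$. By \eqref{eq-markov},
$\bar\eta$ is the sum of a GFF on $V_N$ and an independent centered Gaussian
field. The sum of the latter over the maximizing pair of the former is
nonnegative with conditional probability at least $1/2$. At the cost of a factor
$2$ we may thus replace $\eta^N$ by $\bar\eta$. By \eqref{eq-green},
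\begin{equation}\label{eq-covbar}
\cov(\bar\eta_u,\bar\eta_v)=\gamma\big(n-\log_2(1+|u-v|)\big)+O(1)
\qquad\text{for all }u,v\in V_N\,.
\end{equation}

We next use the one-third trick for dyadic grids. For $i\in\{0,1,2\}$ let
$z_i=i\lfloor2^{n+5}/3\rfloor(1,1)$, so that $V_N+z_i\subset[0,2^{n+5})^2$. Let
$\rho_i(u,v)$ be the least $\rho\ge0$ such that $u+z_i$ and $v+z_i$ lie in one
dyadic box of side $2^\rho$. We always have
$\rho_i(u,v)\ge\log_2(1+|u-v|)-2$. Suppose that $2^k\le|u-v|<2^{k+1}$ with
$k\in S$. Modulo $2^{k+5}$, the coordinates of the three shifts are at mutual
distance at least $2^{k+5}/3-4>2^{k+1}+1$. So in each coordinate, at most one of
the three grids of mesh $2^{k+5}$ separates $u$ from $v$. Hence
$k\le\rho_i(u,v)\le k+5$ for some $i$. At the cost of a factor $3$, we fix $i$,
write $\rho=\rho_i$, and keep only the unordered pairs $p=\{u,v\}$ for which
this holds.

Identify the dyadic subdivisions of $[0,2^{n+5})^2$ with the first $n+5$
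generations of the tree. For $u\in V_N$ fix a descendant $u^*$ of $u+z_i$ in
generation $n^*$. Then
\[
\cov(\vartheta_{u^*},\vartheta_{v^*})=n+5-\rho(u,v)+\kappa\mathbf 1_{\{u=v\}}\,.
\]
For a retained pair $p=\{u,v\}$, the last common ancestor of $u^*$ and $v^*$ has
its generation in $S^*$. Put $X_p=\bar\eta_u+\bar\eta_v$ and
$Y_p=\sqrt\gamma(\vartheta_{u^*}+\vartheta_{v^*})$. Distinct pairs share at most
one vertex. So \eqref{eq-covbar} gives, with $C$ independent of $\kappa$,
\[
\var Y_p\ge\var X_p+2\gamma\kappa-C\,,\qquad
\cov(Y_p,Y_q)\le\cov(X_p,X_q)+\gamma\kappa+C\quad(p\ne q)\,.
\]
Choose $\kappa\ge2C/\gamma$ and set $a_p=(\var Y_p-\var X_p)^{1/2}$. Then
$a_pa_q\ge\gamma\kappa+C$. Let $\zeta$ be an independent standard Gaussian
variable. Slepian's lemma applies to $(X_p+a_p\zeta)$ and $(Y_p)$, and yields
\[
\P(\max\nolimits_pX_p\ge z)\le2\,\P\big(\max\nolimits_p(X_p+a_p\zeta)\ge z\big)
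\le2\,\P(\max\nolimits_pY_p\ge z)\,.\qedhere
\]
\end{proof}

\subsection{Brownian motions inside the Gaussian free field}

Let $\widetilde V_N$ be the union of the edges of $V_N$, viewed as closed unit
segments. On continuous piecewise linear functions on $\widetilde V_N$ that
vanish on the boundary of the square, consider the inner product
$\langle f,h\rangle=\frac14\int_{\widetilde V_N}f'h'$. Let $\mathcal W$ be a
centered Gaussian process with
$\E\mathcal W(f)\mathcal W(h)=\langle f,h\rangle$. Extend $G_x=G_N(x,\cdot)$
linearly to each edge. Summation by parts gives $\langle G_x,f\rangle=f(x)$. We
may therefore realize the GFF as $\eta_x=\mathcal W(G_x)$. For $x\in V_N^\circ$
define
\[
B_x(s)=\mathcal W(G_x\wedge s)\,,\qquad0\le s\le G_N(x,x)\,.
\]
If $s\le s'$, then
$\langle G_x\wedge s,G_x\wedge s'\rangle=\langle G_x\wedge s,G_x\rangle=s$. So
$B_x$, in its continuous version, is a standard Brownian motion. Moreover,
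\begin{equation}\label{eq-radial}
\cov(\eta_u,B_x(s))=G_N(x,u)\wedge s\qquad\text{for all }u\in V_N\,.
\end{equation}
The next lemma plays the role of the branching property.

\begin{lemma}\label{lem-branch}
There is an absolute constant $C_0\ge1$ with the following property. Let
$x,x'\in V_N^\circ$ and $0\le j\le G_N(x,x')$, and suppose that
$\sigma=j+C_0\le G_N(x',x')$. Let $\mathcal G$ be generated by
\begin{itemize}
\item $B_{x'}(s)$ for $s\le\sigma$, and $B_x(s)$ for $s\le j-C_0$;
\item if $j=G_N(x,x')$, also $B_x(s)$ for $s\ge j+C_0$.
\end{itemize}
Then the process $(B_{x'}(s)-B_{x'}(\sigma))_{s\ge\sigma}$ is independent of
$\mathcal G$.
\end{lemma}

\begin{proof}
The estimate \eqref{eq-green} remains true for $v\in\widetilde V_N$, with a
larger constant. Together with the triangle inequality it gives $C_0$ such that,
for every $z\in\widetilde V_N$,
\begin{equation}\label{eq-ultra}
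G_x(z)>G_x(x')\wedge G_{x'}(z)-C_0\,,\qquad
G_x(x')>G_x(z)\wedge G_{x'}(z)-C_0\,.
\end{equation}
Each increment in the statement equals $\mathcal W(f)$ for some $f$ that
vanishes outside the open set $O=\{G_{x'}>\sigma\}$. As all variables are
jointly Gaussian, it suffices to show that $\mathcal W(f)$ is uncorrelated with
each generator of $\mathcal G$.

For $s\le\sigma$, the function $G_{x'}\wedge s$ is constant on $O$, so it is
orthogonal to $f$. By the first inequality in \eqref{eq-ultra}, the same holds
for $G_x\wedge s$ when $s\le j-C_0$. Now let $j=G_N(x,x')$. The second
inequality gives $G_x<j+C_0$ on $O$, and $x\notin O$. So for $s\ge j+C_0$ we
have $\langle G_x\wedge s,f\rangle=\langle G_x,f\rangle=f(x)=0$.
\end{proof}

\section{Pairs of maxima of the branching random walk}\label{sec-BRW}

In this section we prove the tree version of \eqref{eq-upper}.

\begin{prop}\label{prop-BRW}
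For all $n\ge1$, all nonempty $S\subseteq\{0,\dots,n-1\}$ and all $y\ge0$,
\[
\P\big(\tfrac12\vartheta^\diamond_n(S)\ge\tilde m_n+\beta^{-1}\log w_n(S)+y\big)
\le C(1+y)\e^{-\beta y}\,.
\]
\end{prop}

\begin{proof}
Put $U(a)=y+\beta|a|-\vartheta_a$, and write $a_s$ for the ancestor of $a$ in
generation $s$. Since $\e^{\beta^2/2}=4$, a Gaussian change of measure gives the
many-to-one formula
\begin{equation}\label{eq-many}
\E\sum_{|a|=j}F\big(U(a_0),\dots,U(a_j)\big)
=\mathbf E_y\big[\e^{\beta(\xi_j-y)}F(\xi_0,\dots,\xi_j)\big]\,.
\end{equation}
The process $\sum_{|a|=j}\e^{-\beta U(a)}$ is a positive martingale with mean
$\e^{-\beta y}$. By Doob's inequality, $U\ge0$ on the whole tree outside an
event of probability at most $\e^{-\beta y}$.

Fix $t\in S$ and a vertex $a$ with $|a|=t$. For each child $a'$ of $a$, let
$M(a')$ be the maximum of $\vartheta_u-\vartheta_a-\tilde m_{n-t}$ over the
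descendants $u$ of $a'$ in generation $n$. These four variables are independent,
and $\E\e^{3\beta M(a')/4}\le C$ by \eqref{eq-BRWtail}. Let $Y_a$ be $1$ plus
the average of the two largest. Then $Y_a$ is independent of the first $t$
generations, and
\begin{equation}\label{eq-Y}
\P(Y_a\ge z)\le C\e^{-3\beta z/2}\qquad\text{for all real }z\,.
\end{equation}
Set $p_t=w_{n,t}/w_n(S)$ and define $h$ by $\e^{\beta h}=(1+t)^{3/2}p_t$.
Suppose that a pair with last common ancestor $a$ realizes the event in the
proposition. Then
\[
U(a)\le Y_a-1+\tfrac3{2\beta}\log\tfrac{n+1}{n-t+1}-\beta^{-1}\log w_n(S)
\le Y_a+h\,,
\]
where we used $(\frac{n+1}{n-t+1})^{3/2}\le2^{3/2}(1+t)^{3/2}w_{n,t}$. Let $E_t$
be the event that some $a$ with $|a|=t$ satisfies $\min_{s\le t}U(a_s)\ge0$ and
$U(a)\le Y_a+h$. Since $\sum_{t\in S}p_t=1$, it suffices to prove that
\begin{equation}\label{eq-Et}
\P(E_t)\le C(1+y)\e^{-\beta y}p_t\,.
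\end{equation}

Given such an $a$, let $b=a_j$ minimize $U(a_s)$ over $t/2\le s\le t$. Let
$z=\lfloor U(b)\rfloor\ge0$ and $\ell=z-h$. We sum over the values of $j$ and
$z$. Let $N_{j,z}$ count the vertices $b$ in generation $j$ such that
$U(b)\in[z,z+1)$, $U(b_s)\ge0$ for $s\le j$, and $U(b_s)\ge z$ for
$t/2\le s\le j$. Use \eqref{eq-many}, together with \eqref{eq-ballot2} if
$j\ge3t/4$ and \eqref{eq-ballot1} otherwise. This gives
\begin{equation}\label{eq-Njz}
\E N_{j,z}\le C(1+y)\e^{-\beta y}p_t\,\e^{\beta\ell}\,\theta_{j,z}\,,
\end{equation}
where $\theta_{j,z}=1$ for $j\ge3t/4$, and
$\theta_{j,z}=1+z\le C(1+|\ell|)\log(2+t)$ for $j<3t/4$.

Condition on the first $j$ generations and take a vertex $b$ counted by
$N_{j,z}$. It must have a descendant $a$ in generation $t$ such that
$U\ge U(b)$ along the path from $b$ to $a$, and $Y_a\ge U(a)-U(b)+\ell$. Let
$q_{j,z}$ be the conditional probability of this, and put $i=t-j$. Splitting
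according to $z'=\lfloor U(a)-U(b)\rfloor$ and using \eqref{eq-many},
\eqref{eq-ballot1} and \eqref{eq-Y}, we get
\[
q_{j,z}\le\frac C{(1+i)^{3/2}}\sum_{z'\ge0}(1+z')\e^{\beta z'}
\big(1\wedge\e^{-3\beta(z'+\ell)/2}\big)
\le\frac C{(1+i)^{3/2}}\times
\begin{cases}\e^{-3\beta\ell/2}\,,&\ell\ge0\,,\\
(1+|\ell|)\e^{\beta|\ell|}\,,&\ell<0\,.\end{cases}
\]
Since $q_{j,z}\le1$, we have $q_{j,z}\le q_{j,z}^{3/4}$. In both cases it
follows that
$\e^{\beta\ell}q_{j,z}\le C(1+i)^{-9/8}\e^{-\beta|\ell|/8}$. Combining this with
\eqref{eq-Njz},
\[
\P(E_t)\le\sum_{j,z}q_{j,z}\,\E N_{j,z}
\le C(1+y)\e^{-\beta y}p_t\Big(\sum_{i\ge0}(1+i)^{-9/8}
+\log(2+t)\sum_{i\ge t/4}(1+i)^{-9/8}\Big)\,.
\]
The last factor is bounded uniformly in $t$, which proves \eqref{eq-Et}.
\end{proof}

\noindent{\bf Proof of \eqref{eq-upper}.}
In the notation of Proposition~\ref{prop-compare}, we have
$w_{n^*,t}\le w_{n,k}$ whenever $n-k\le t\le n-k+5$. So
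$w_{n^*}(S^*)\le6w_n(S)$. By \eqref{eq-mN} and $\beta=\alpha\sqrt\gamma$,
\[
\sqrt\gamma\,\big(\tilde m_{n^*}+\beta^{-1}\log w_{n^*}(S^*)\big)\le m_N(S)+C\,.
\]
Propositions~\ref{prop-compare} and \ref{prop-BRW} now give \eqref{eq-upper} for
$y\ge C$. For smaller $y$ the bound is trivial.\qed

\section{Maxima of the Gaussian free field}\label{sec-GFF}

We now prove the two remaining bounds in Theorem~\ref{thm-scales}, deduce
Theorem~\ref{thm-location}, and then turn to the gap.

\subsection{Existence of high pairs at prescribed scales}

The following proposition contains \eqref{eq-lower}.

\begin{prop}\label{prop-lower}
There are absolute constants $c,k_0>0$ with the following property. Suppose that
$y\ge0$ and $n-\max S\ge k_0\vee y^2$. Then, with probability at least
$c(1+y)\e^{-\alpha y}$, there are $u,v\in V_N^\circ$ such that
$\lfloor\log_2|u-v|\rfloor\in S$ and $\eta_u\wedge\eta_v\ge m_N(S)+y$.
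\end{prop}

\begin{proof}
Let $C_0$ be as in Lemma~\ref{lem-branch}. We shall choose absolute constants
$C_1,C_2,C_3$ and then $k_0$, in this order. For $k\in S$ put
\[
\Lambda_k=2^k\Z^2\cap[N/4,3N/4]^2\,,\qquad t_k=g\log(N/2^k)-C_1\,,\qquad
T_k=t_k+2C_0\,.
\]
By \eqref{eq-green} we can fix $C_1$ so that $G_N(x,u)\ge T_k$ whenever
$x\in\Lambda_k$ and $|u-x|\le2^{k+1}$. For large $k_0$, all such $u$ lie in
$V_N^\circ$, and
\[
t_k\asymp n-k+1\,,\qquad|\Lambda_k|\asymp4^{n-k}\asymp\e^{\alpha^2t_k/2}\,.
\]

\smallskip
\noindent{\bf Step 1: the fine scales.}
For $x\in\Lambda_k$, let $F_{k,x}$ be the event that there are $u,v$ within
distance $2^{k+1}$ of $x$ such that
\[
\lfloor\log_2|u-v|\rfloor=k\,,\qquad
\eta_u\wedge\eta_v-B_x(T_k)\ge m_{2^k}-C_2\,.
\]
By \eqref{eq-radial}, the variables $\eta_u-B_x(T_k)$ with $|u-x|\le2^{k+1}$ are
independent of $(B_x(s))_{s\le T_k}$. Hence so is $F_{k,x}$. We claim that
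$\P(F_{k,x})\ge1/32$ for a suitable $C_2$.

Note that $\var(\eta_u-B_x(T_k))=G_N(u,u)-T_k\le\gamma k+C$. For $k<6$ the claim
follows by taking $u=x$ and $v=x+(2^k,0)$. For $k\ge6$, let $L=2^{k-3}$,
$Q_1=x+V_L$ and $Q_2=Q_1+(9L,0)$. All distances between $Q_1$ and $Q_2$ lie in
$[2^k,2^{k+1})$. Use the decomposition \eqref{eq-markov}. By \eqref{eq-radial},
$\cov(\eta_u,B_x(T_k))$ is constant on each $Q_i$, so $B_x(T_k)$ is uncorrelated
with $\eta^{(1)}$ and $\eta^{(2)}$. Therefore $\chi_u=\phi_u-B_x(T_k)$ is
independent of $(\eta^{(1)},\eta^{(2)})$. For $u$ in the bulk of $Q_i$,
\eqref{eq-green} gives
\[
\var\chi_u=G_N(u,u)-T_k-\var\eta^{(i)}_u\le C\,.
\]
By \eqref{eq-bulkmax}, with probability at least $1/16$ the bulk maxima of
$\eta^{(1)}$ and $\eta^{(2)}$ are both at least $m_L-C$. Given these two fields,
$\chi\ge-C$ at both maximizers with probability at least $1/2$. Since
$m_L=m_{2^k}+O(1)$, the claim follows.

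\smallskip
\noindent{\bf Step 2: the coarse scales and the first moment.}
Set $\bar y=y+C_3$ and
\[
p_k=\frac{w_{n,k}}{w_n(S)}\,,\qquad
h_k=\frac1\alpha\log\big(6(n-k+1)^{3/2}p_k\big)\,,\qquad
\mu_k=\alpha-\frac{h_k}{t_k}\,.
\]
Since $w_n(S)\le6$, we have $h_k\ge0$. Also
$\e^{\alpha h_k}\asymp t_k^{3/2}p_k\le t_k^{3/2}$. Define
$R_{k,x}(s)=\bar y+\mu_ks-B_x(s)$ and
\[
A_{k,x}=\big\{R_{k,x}\ge f_{t_k}\text{ on }[0,t_k],\ \ R_{k,x}(t_k)\in[1,2],\ \
R_{k,x}(T_k)\in[1,2]\big\}\,.
\]
On $A_{k,x}$ we have $B_x(T_k)\ge\bar y+\alpha t_k-h_k-2$. From \eqref{eq-mN}
and $h_k=\frac3{2\alpha}\log\frac{n+1}{k+1}-\frac1\alpha\log w_n(S)+O(1)$ we get
\[
\alpha t_k-h_k+m_{2^k}=m_N(S)+O(1)\,.
\]
So we can fix $C_3\ge1$ such that $A_{k,x}\cap F_{k,x}$ implies the event in the
proposition. Finally, take $k_0$ so large that $t_k\ge1$, $\mu_k\ge2$ and
$\bar y\le4\sqrt{t_k}$ for all $k\in S$. It remains to bound $\P(Z\ge1)$ from
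below, where
\[
Z=\sum_{k\in S}\sum_{x\in\Lambda_k}\mathbf 1_{A_{k,x}\cap F_{k,x}}\,.
\]

The process $R_{k,x}$ is a Brownian motion with drift $\mu_k\in[2,\alpha]$.
Consider such a process started at $d$, and an event $E$ that is determined by
its path up to time $s$ and forces its value at time $s$ to lie in $[1,2]$. By
Girsanov's theorem, the probability of $E$ is
\begin{equation}\label{eq-girsanov}
\asymp\e^{-\mu_k^2s/2-\mu_kd}\;\mathbf P_d(E)\,.
\end{equation}
Since $h_k^2/t_k$ and $h_k\bar y/t_k$ are bounded, for $s\in\{t_k,T_k\}$ we have
\begin{equation}\label{eq-pi}
\e^{-\mu_k^2s/2-\mu_k\bar y}\;\bar y\,t_k^{-3/2}\asymp\pi_k\,,\qquad
\text{where }\ \pi_k=4^{k-n}p_k\,\bar y\,\e^{-\alpha\bar y}\,.
\end{equation}
Apply Lemma~\ref{lem-ballot}(ii) and note that the condition at time $T_k$ costs
only a constant factor. This gives $\P(A_{k,x})\ge c\pi_k$. By Step~1 and
$\sum_kp_k=1$,
\begin{equation}\label{eq-first}
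\E Z\ge c\sum_{k\in S}|\Lambda_k|\pi_k\asymp\bar y\,\e^{-\alpha\bar y}\,.
\end{equation}

\smallskip
\noindent{\bf Step 3: a two-point estimate.}
Let $k'\le k$ belong to $S$, and let $x\in\Lambda_k$ and $x'\in\Lambda_{k'}$.
Write $t=t_k$ and $t'=t_{k'}\ge t$, and put
\[
j=G_N(x,x')\wedge(t+C_0)\,,\qquad\sigma=j+C_0\,,\qquad i=(j\wedge|t-j|)+3C_0\,.
\]
We claim that
\begin{equation}\label{eq-two}
\P(A_{k,x}\cap A_{k',x'})\le C\,i\,\pi_k\,\e^{-\alpha^2(t'-j)/2}
\big(p_{k'}\e^{-\psi(j)}+\e^{-\psi(|t'-j|)}\big)\,.
\end{equation}
Since $\sigma\le T_{k'}\le G_N(x',x')$, Lemma~\ref{lem-branch} applies. Let
$\mathcal G$ be the $\sigma$-field defined there.

We first discard the constraints on $R_{k,x}$ near time $j$. Let $T=t$ if
$j=t+C_0$, and let $T=T_k$ otherwise. Put
\[
A^*=\{R_{k,x}\ge0\text{ on }[i,T-i],\ R_{k,x}(T)\in[1,2]\}\supseteq A_{k,x}\,.
\]
If $j=t+C_0$, then $A^*$ involves only times up to $t=j-C_0$. Otherwise
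$j=G_N(x,x')$ and $T>j+C_0$, and the choice of $i$ ensures that $[i,T-i]$ avoids
$(j-C_0,j+C_0)$. In both cases $A^*\in\mathcal G$. By \eqref{eq-girsanov},
\eqref{eq-pi} and Lemma~\ref{lem-ballot}(i), we have $\P(A^*)\le Ci\pi_k$.

Let $D=t'-\sigma$. If $D<1$, then $|t'-j|\le C_0+1$, and \eqref{eq-two} follows
from the bound on $\P(A^*)$. Suppose that $D\ge1$. On $A_{k',x'}$, the
$\mathcal G$-measurable variable $d=R_{k',x'}(\sigma)$ is at least
$f_{t'}(\sigma)$. After time $\sigma$, the process $R_{k',x'}$ must stay
nonnegative up to time $t'$ and end in $[1,2]$. By Lemma~\ref{lem-branch},
\eqref{eq-girsanov} and Lemma~\ref{lem-ballot}(i), the conditional probability
of this given $\mathcal G$ is at most
\[
C\e^{-\mu_{k'}^2D/2-\mu_{k'}d}(1+d)D^{-3/2}
\le C\e^{-\alpha^2D/2}\,\e^{-f_{t'}(\sigma)}\,J\,,\qquad
J=\e^{\alpha h_{k'}D/t'}D^{-3/2}\,.
\]
Here we used $\mu_{k'}\ge2$. There are two cases.
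\begin{itemize}
\item If $\sigma\le t'/2$, then $f_{t'}(\sigma)\ge\psi(j)$ and
$J\le C\e^{\alpha h_{k'}}(t')^{-3/2}\le Cp_{k'}$.
\item If $\sigma>t'/2$, then $f_{t'}(\sigma)=\psi(D)\ge\psi(t'-j)-C$. Moreover
$J\le C$, because $\e^{\alpha h_{k'}}\le C(t')^{3/2}$ and
$(D/t')\log t'\le1+\log D$ for $1\le D\le t'$.
\end{itemize}
This proves \eqref{eq-two}.

\smallskip
\noindent{\bf Step 4: the second moment.}
Fix $k$ and $x$, and let $0\le\ell\le t+C_0$ be an integer. If
$\lfloor j\rfloor=\ell$, then $G_N(x,x')\ge\ell$, so
$|x-x'|\le CN\e^{-\ell/g}$ by \eqref{eq-green}. As $\ell\le t'+C_0$, there are
at most $C\e^{\alpha^2(t'-\ell)/2}$ such points $x'\in\Lambda_{k'}$. By
\eqref{eq-two},
\[
\sum_{k'\le k}\sum_{x'\in\Lambda_{k'}}\P(A_{k,x}\cap A_{k',x'})
\le C\pi_k\sum_{k'\le k}\ \sum_{0\le\ell\le t+C_0}
\Big(p_{k'}(1+\ell)\e^{-\psi(\ell)}
+(1+|t-\ell|)\e^{-\psi(|t_{k'}-\ell|)}\Big)\,,
\]
where $k'$ ranges over $S$. The first terms have a bounded sum because
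$\sum p_{k'}\le1$. So do the second terms, because
$t_{k'}-\ell=\gamma(k-k')+(t-\ell)$ with $k-k'\ge0$ and $t-\ell\ge-C_0$. Hence
\[
\E Z^2\le C\sum_{k\in S}|\Lambda_k|\pi_k\le C\bar y\,\e^{-\alpha\bar y}\,.
\]
Together with \eqref{eq-first}, this gives
$\P(Z\ge1)\ge(\E Z)^2/\E Z^2\ge c(1+y)\e^{-\alpha y}$.
\end{proof}

\subsection{The left tail and the threshold}

\noindent{\bf Proof of \eqref{eq-left}.}
A pair of boundary vertices shows that $\eta^\wedge_N(S)\ge0$, while
$m_N(S)\le Cn$. So we may assume that $y\le Cn$. We may also assume that $y$
exceeds a large absolute constant. Let $j=\lfloor\epsilon y\rfloor$, where
$\epsilon>0$ is a small absolute constant. Then $k_0\vee3\le j\le n/10$. We
apply \eqref{eq-markov} in one of two ways.

Suppose first that $\max S\le n-2j$. Place $4^j$ translates of $V_L$ with
disjoint interiors in $V_N$, where $L=\lfloor2^{-j}N\rfloor$. Since
$w_{n-j}(S)\ge w_n(S)$, we have $m_L(S)\ge m_N(S)-Cj$. Apply
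Proposition~\ref{prop-lower} at height $m_L(S)$ to each of the independent
fields $\eta^{(i)}$. Outside an event of probability $(1-c)^{4^j}$, one of them
is at least $m_N(S)-Cj$ at two bulk vertices $u,v$ of its box with
$\lfloor\log_2|u-v|\rfloor\in S$.

Suppose next that $S$ contains some $k>n-2j$. Take the squares $V_{2^{k-3}}$ and
$V_{2^{k-3}}+(9\cdot2^{k-3},0)$. They lie in $V_N$, and all distances between
them are in $[2^k,2^{k+1})$. Place in each of them $4^j$ translates of $V_L$
with disjoint interiors, where now $L=2^{n-4j}$. Then $m_L\ge m_N(S)-Cj$. By
\eqref{eq-bulkmax}, outside an event of probability $2(3/4)^{4^j}$, each square
contains a box whose field $\eta^{(i)}$ is at least $m_N(S)-Cj$ at a bulk vertex.
Call these two vertices $u$ and $v$.

In both cases $u$ and $v$ can be chosen as functions of the fields
$\eta^{(i)}$, and are then independent of $\phi$. At a bulk vertex of any of the
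boxes, the variance of $\phi$ is at most $g\log(N/L)+C\le Cj$. If $\epsilon$ is
so small that the loss $Cj$ above is at most $y/2$, we conclude that
\[
\P\big(\eta^\wedge_N(S)\le m_N(S)-y\big)\le2(1-c)^{4^j}+2\e^{-cy^2/j}
\le C\e^{-cy}\,.
\]
This completes the proof of Theorem~\ref{thm-scales}.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-location}.}
Let
\[
S^-=\{k:2^k\ge r,\ 2^{k+1}\le N/r\}\,,\qquad
S^+=\{k:2^{k+1}>r,\ 2^k\le N/r\}\,.
\]
Then
$\eta^\wedge_N(S^-)\le\eta^\wedge_{N,r}\le\frac12\eta^\diamond_{N,r}
\le\frac12\eta^\diamond_N(S^+)$. Every $k\in S^+$ satisfies
$k\wedge(n-k)\ge\log_2r-1$. Since $N\ge r^3$, the set $S^-$ contains all
integers in $[\log_2r,2\log_2r-1]$. Hence $w_n(S^\pm)\asymp(\log r)^{-1/2}$,
that is, $m_N(S^\pm)=m_{N,r}+O(1)$. Finally, for large $r$ we have
$n-\max S^-\ge\log_2r\ge k_0\vee(\sqrt{\log r}+C)^2$. The three bounds now
follow from Theorem~\ref{thm-scales}.\qed

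\subsection{The tail of the gap between the two largest values}

This subsection is independent of the preceding ones. We use
\cite[Theorem 2.1 and Corollary 2.2]{BL18}. These results state that the scaled
positions, centered heights and local profiles of the local maxima converge in
law to a Cox process with intensity
$Z(dx)\otimes\e^{-\alpha h}dh\otimes\nu(d\phi)$. Here $Z$ is an almost surely
finite, nonzero random measure on the open unit square, and $\nu$ is a
probability measure on $[0,\infty)^{\Z^2}$. They also state that the point
process of all centered values converges to the associated cluster process. As
$M_N-m_N$ is tight, this implies that $\Gamma_N$ converges in law. It also gives
a constant $A$ such that, for all large $N$,
\begin{equation}\label{eq-flat}
\P\big(\exists v\in V_N':\ \eta_u\ge M_N-A\text{ for all $u$ within graph
distance $2$ of $v$}\big)\ge\tfrac12\,,
\end{equation}
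where $V_N'$ is the set of vertices at distance at least $2$ from the boundary.

For $v\in V_N'$ define
\[
M^{(v)}=\max_{u\ne v}\eta_u\,,\qquad
D_v=M^{(v)}-\tfrac14\sum_{u\sim v}\eta_u\ge0\,.
\]
Let $I_v$ be the event that $M^{(v)}$ is attained at a neighbor of $v$, and put
\[
F_N(z)=\sum_{v\in V_N'}\P(D_v\le z,\,I_v)\,,\qquad
\widetilde F_N(z)=\sum_{v\in V_N'}\P(D_v\le z,\,I_v^c)\,.
\]

\begin{lemma}\label{lem-scaling}
For $0<\delta\le\epsilon\le1$,
\begin{equation}\label{eq-scaling}
\frac{F_N(\delta)}{\delta^3}\le\e^{64\epsilon^2}\frac{F_N(\epsilon)}{\epsilon^3}\,,
\qquad
\frac{\widetilde F_N(\delta)}{\delta^4}\le
\e^{64\epsilon^2}\frac{\widetilde F_N(\epsilon)}{\epsilon^4}\,.
\end{equation}
Moreover, $F_N(\epsilon)\ge c\epsilon^3$ for all large $N$ and all
$0<\epsilon\le1$.
\end{lemma}

\begin{proof}
Fix $v\in V_N'$, with neighbors $u_1,\dots,u_4$. Condition on the field outside
$\{v,u_1,\dots,u_4\}$, and let $K$ be its maximum there. Let $\rho(x)$ be the
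conditional density of $x=(\eta_{u_1},\dots,\eta_{u_4})$, and write
$M=M^{(v)}=\max(K,x_1,\dots,x_4)$. No two of the $u_i$ are adjacent. Integrating
out $\eta_v$ therefore gives
\begin{equation}\label{eq-gradient}
\partial_i\log\rho(x)=-x_i+\frac1{16}\sum_{l=1}^4x_l
+\frac14\sum_{w\sim u_i,\,w\ne v}\eta_w\ \le\ M-x_i\,.
\end{equation}
On $\{D_v\le\delta\}$ consider the map $\Psi$ given by
$\Psi(x)_i=M-(\epsilon/\delta)(M-x_i)$. It preserves $M$ and the place where $M$
is attained, and it multiplies $D_v$ by $\epsilon/\delta$. It is injective and
piecewise affine. Its Jacobian is $(\epsilon/\delta)^3$ on $I_v$, where the
largest coordinate is fixed, and $(\epsilon/\delta)^4$ on $I_v^c$. Along the
segment from $x$ to $\Psi(x)$, each coordinate decreases and stays in
$[M-4\epsilon,M]$. By \eqref{eq-gradient},
$\rho(\Psi(x))\ge\e^{-64\epsilon^2}\rho(x)$. Changing variables, taking
expectations and summing over $v$ proves \eqref{eq-scaling}.

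For the lower bound, let $H_v$ be the event that the eight vertices at graph
distance $2$ from $v$ all have values at least $K-A$. The conditional law of $x$
is Gaussian with a fixed nondegenerate covariance, and the mean of each
coordinate is a convex combination of these eight values. So on $H_v$ we have
$\rho\ge c$ on $[K,K+2]^4$. The subset of this cube on which
$\max_ix_i-\min_ix_i\le\epsilon$ has volume at least $c\epsilon^3$. On this
subset $I_v$ holds and $D_v\le\epsilon$. Hence
$F_N(\epsilon)\ge c\epsilon^3\sum_v\P(H_v)\ge c\epsilon^3/2$ by \eqref{eq-flat}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-gap}.}
Let $\bar\Phi$ be the standard Gaussian tail function. Conditioning on the field
off $v$ gives
\[
\P(\eta_v>M^{(v)}+\lambda)=\E\bar\Phi(\lambda+D_v)\,.
\]
For $\lambda\ge0$ these events are disjoint as $v$ varies. Taking $\lambda=0$
and summing over $v$, we get
\begin{equation}\label{eq-dominate}
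F_N(z)+\widetilde F_N(z)\le1/\bar\Phi(z)\le C(1+z)\e^{z^2/2}
\qquad\text{for all }z\ge0\,.
\end{equation}
There are $O(N)$ vertices outside $V_N'$, and the field has variance at most $4$
at each of them. As $m_N\asymp\log N$, the maximizer lies in $V_N'$ with
probability tending to $1$. So for fixed $\lambda>0$, Fubini's theorem gives, as
$N\to\infty$,
\[
\P(\Gamma_N>\lambda)=\frac{\e^{-\lambda^2/2}}{\sqrt{2\pi}}\int_0^\infty
\e^{-\lambda z-z^2/2}\big(F_N(z)+\widetilde F_N(z)\big)\,dz+o(1)\,.
\]
By Helly's theorem, $F_N\to F$ and $\widetilde F_N\to\widetilde F$ pointwise
along a subsequence. By \eqref{eq-dominate} and dominated convergence,
\begin{equation}\label{eq-laplace}
\P(\Gamma>\lambda)=\frac{\e^{-\lambda^2/2}}{\sqrt{2\pi}}\int_0^\infty
\e^{-\lambda z-z^2/2}\big(F(z)+\widetilde F(z)\big)\,dz
\end{equation}
at every continuity point $\lambda>0$ of the law of $\Gamma$. Both sides are
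right continuous, so \eqref{eq-laplace} holds for all $\lambda>0$.

The bounds of Lemma~\ref{lem-scaling} and \eqref{eq-dominate} pass to the limit.
In particular $\widetilde F(z)=O(z^4)$ as $z\to0$, and
\[
c\le\limsup_{\delta\to0}\frac{F(\delta)}{\delta^3}
\le\e^{64\epsilon^2}\frac{F(\epsilon)}{\epsilon^3}<\infty
\qquad\text{for every }0<\epsilon\le1\,.
\]
Taking the lower limit as $\epsilon\to0$ shows that $F(z)/z^3$ converges to some
$b\in(0,\infty)$ as $z\to0$. By \eqref{eq-dominate}, the range $z\ge1$
contributes $O(\e^{-\lambda})$ to the integral in \eqref{eq-laplace}. The
integral is therefore $(6b+o(1))\lambda^{-4}$ as $\lambda\to\infty$. This proves
the theorem, with $c_\star=6b/\sqrt{2\pi}$.\qed

\end{document}
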